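# A short proof of gap opening and split band edges for waveguides coupled by small windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov and Pankrashkin proved that a periodic system of windows of length $2\varepsilon$ between two strips opens spectral gaps whose edges are attained inside the Brillouin zone. We give a short, complete proof without matched asymptotic expansions. Two energy estimates show that the window is, to leading order, a rank-one perturbation of the inverse operator. Since the group velocity vanishes at a band edge, each edge and its quasimomentum then solve two linear equations. The argument also improves the error in the quasimomentum from $O(|\ln\varepsilon|^{-3/2})$ to $O(|\ln\varepsilon|^{-2})$, and shows that the extrema are non-degenerate and unique up to sign.

## 1. The theorem

### Setting

Fix $h>0$ and $0<d<\pi$, and put $d_+=\pi$, $d_-=d$. Let $H^\varepsilon$ be the operator $-\Delta$ in $\mathbb R\times(-d,\pi)$ with the Dirichlet condition on the outer walls. On both sides of the line $x_2=0$ we impose the Neumann condition, except on the windows $|x_1-2hj|<\varepsilon$, $j\in\mathbb Z$.

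The period cell $\Omega$ is the union of the rectangles
$$\Omega_+=(-h,h)\times(0,\pi),\qquad \Omega_-=(-h,h)\times(-d,0).$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, the latter linear in its first argument. Let $V^0(k)$ consist of the functions $u\in H^1(\Omega_+)\oplus H^1(\Omega_-)$ that vanish on the outer walls and satisfy $u(h,x_2)=e^{\mathrm ik}u(-h,x_2)$. Put
$$[u](x_1)=u(x_1,0+)-u(x_1,0-),\qquad V^\varepsilon(k)=\{u\in V^0(k):[u]=0\text{ on }(-\varepsilon,\varepsilon)\}.$$

For $\varepsilon\ge0$, the Floquet fibre $H^\varepsilon(k)$ is the operator of the form $\|\nabla u\|^2$ on $V^\varepsilon(k)$. Multiplication by $e^{-\mathrm ikx_1/(2h)}$ turns it into the fibre used in [1]. Its eigenvalues $E_1^\varepsilon(k)\le E_2^\varepsilon(k)\le\dots$ are continuous, even and $2\pi$-periodic in $k$. The spectrum of $H^\varepsilon$ is the union of their ranges.

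For $\varepsilon=0$ the eigenvalues and an orthonormal eigenbasis are
$$E^\pm_{j,p}(k)=\Big(\frac{k+2\pi j}{2h}\Big)^2+\frac{\pi^2(p+\frac12)^2}{d_\pm^2},\qquad
\psi^\pm_{j,p}=\frac{\mathbf 1_{\Omega_\pm}}{\sqrt{hd_\pm}}\,e^{\mathrm i\frac{k+2\pi j}{2h}x_1}\cos\frac{\pi(p+\frac12)x_2}{d_\pm},\tag{1}$$
where $j\in\mathbb Z$ and $p=0,1,2,\dots$

**Theorem.** *Suppose that $k_0\in(0,\pi)$ and $m,n\in\mathbb Z$ satisfy*
$$E_0:=E^+_{n,0}(k_0)=E^-_{m,0}(k_0)<\frac94,\qquad \partial_kE^+_{n,0}(k_0)\cdot\partial_kE^-_{m,0}(k_0)<0.$$
*Then there are indices $l$ and $r=l+1$ such that the following holds for all small $\varepsilon>0$. Put*
$$\zeta=\frac\pi d,\qquad \beta=\frac{\pi(m+n)+k_0}{\pi(n-m)},\qquad s_l=1,\quad s_r=-1.$$

**(a)** *The spectrum of $H^\varepsilon$ has the gap $(\alpha_l,\alpha_r)$, where $\alpha_l=\max_k E_l^\varepsilon(k)$ and $\alpha_r=\min_k E_r^\varepsilon(k)$. For $j=l,r$,*
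$$\alpha_j=E_0-\frac{\tau_j}{4h|\ln\varepsilon|}+O(|\ln\varepsilon|^{-2}),\qquad
\tau_j=2s_j\sqrt{\zeta(1-\beta^2)}-\beta(\zeta-1)-\zeta-1.$$

**(b)** *The function $E_j^\varepsilon$ attains $\alpha_j$ at points $\pm k_j$, where*
$$k_j=k_0+\frac{\sigma_j}{\ln\varepsilon}+O(|\ln\varepsilon|^{-2}),\qquad
\sigma_j=-\frac{s_j\beta h}{\pi(n-m)}\sqrt{\frac{\zeta}{1-\beta^2}}+\frac{(1-\zeta)h}{2\pi(n-m)}.$$

**(c)** *These are the only such points in $[-\pi,\pi]$, and $|(E_j^\varepsilon)''(k_j)|\ge c|\ln\varepsilon|$ with $c>0$ independent of $\varepsilon$.*

### Previous results

Part (a), and part (b) with remainder $O(|\ln\varepsilon|^{-3/2})$, form the main theorem of Borisov and Pankrashkin [1, Theorem 1.1]; see also their note [2]. Theirs is the only proof I know of. It has four parts:

1. a separate max–min estimate for the shift of the bands;
2. matched inner and outer expansions, using singular correctors and a conformal map;
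3. a justification by quasimodes, which needs further terms of both expansions (their construction is omitted there, with a reference to the literature);
4. an optimisation of the resulting eigenvalue formulas.

Nazarov [4] treated a related problem for a waveguide with small voids. In [3], Borisov and Pankrashkin gave an elementary treatment of *regular* perturbations. It does not cover windows, and it has the same exponent $3/2$ in the location of the extrema. Capacity methods for a small Dirichlet hole were developed in [5] for simple eigenvalues and in [6] for multiple ones. Those results concern a fixed unperturbed operator, whereas here we need an $O(|\ln\varepsilon|^{-2})$ remainder uniformly across a band crossing.

### What is new

The contribution is the proof, together with the sharper remainder in (b) and part (c). There are two simplifications.

- One variational lemma replaces parts 1–3 above. It uses one explicit test function and the Cauchy–Schwarz inequality. No corrector or quasimode is constructed.
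- We do not optimise an approximate band function, which is where the exponent $3/2$ comes from. We impose $E'(k)=0$ on the true one and solve a linear system.

The idea of a rank-one correction to the Green operator goes back at least to Ozawa's work on small holes [7]. The minimum in (4) below is the analogue for a window of the $u$-capacity used in [5, 6]. Our lower bound for it is the classical rule that resistances in series add.

### Tools and conventions

We use the min–max principle, the trace and Poincaré inequalities on fixed Lipschitz domains, and the textbook Rayleigh–Schrödinger formula [8, §§XII.1–2], in the following form. Let $A$ be self-adjoint with compact resolvent and orthonormal eigenbasis $Au_i=E_iu_i$. Let $D$ be symmetric and $A$-bounded. Then a simple eigenvalue $E_j$ continues analytically to the simple eigenvalue
$$E_j+t\langle Du_j,u_j\rangle+t^2\sum_{i\ne j}\frac{|\langle Du_j,u_i\rangle|^2}{E_j-E_i}+\cdots\tag{2}$$
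of $A+tD$, for small $t$.

From now on $\varepsilon$ is small and
$$\delta=\frac1{2h|\ln\varepsilon|}.$$
The constants $c,C>0$ and those implied by $O(\cdot)$ are independent of $\varepsilon$ and of $k\in[0,\pi]$.

## 2. The window is a rank-one perturbation

Write $R_\varepsilon=H^\varepsilon(k)^{-1}$. Each eigenpair $(\lambda,\psi)$ in (1) satisfies $|\psi|\le C$ and, for $x,y$ in the same rectangle,
$$|\psi(x)-\psi(y)|\le C\min\{1,\lambda^{1/2}|x-y|\}\le C\lambda^{1/4}|x-y|^{1/2}.$$
Also $\sum\lambda^{-3/2}\le C$, because $E^\pm_{j,p}\ge c(1+j^2+p^2)$. Cauchy–Schwarz applied to $R_0f=\sum\lambda^{-1}\langle f,\psi\rangle\psi$ therefore gives the Hölder bound
$$\|R_0f\|_{C^{1/2}(\overline{\Omega}_\pm)}\le C\|f\|.\tag{3}$$
In particular, there is $g=g_k\in L^2(\Omega)$ with $\|g\|\le C$ such that
$$\langle f,g\rangle=\sqrt{\pi h}\,[R_0f](0)\qquad\text{for all }f\in L^2(\Omega).$$

**Lemma.** *In operator norm, $R_0-R_\varepsilon=\delta\,\langle\cdot,g\rangle\, g+O(\delta^2)$.*

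*Proof.* Let $\|f\|=1$, $u=R_0f$ and $J=[u](0)$. By (3), $J=O(1)$. For $\phi\in V^\varepsilon(k)$ we have
$$\langle\nabla u,\nabla\phi\rangle=\langle f,\phi\rangle=\langle\nabla R_\varepsilon f,\nabla\phi\rangle.$$
So $R_\varepsilon f$ is the orthogonal projection of $u$ onto $V^\varepsilon(k)$ for the inner product $\langle\nabla\cdot,\nabla\cdot\rangle$. By Pythagoras' theorem,
$$\begin{aligned}\langle(R_0-R_\varepsilon)f,f\rangle&=\|\nabla u\|^2-\|\nabla R_\varepsilon f\|^2\\
&=\min\big\{\|\nabla w\|^2:\ w\in V^0(k),\ [w]=[u]\text{ on }(-\varepsilon,\varepsilon)\big\}.\end{aligned}\tag{4}$$

Put $\rho=\frac12\min\{h,d\}$ and $L=\ln(\rho/\varepsilon)$. We show that this minimum equals
$$\frac{\pi|J|^2}{2L}+O(L^{-2})=\delta\,|\langle f,g\rangle|^2+O(\delta^2),$$
uniformly in $f$. This suffices, since the norm of a self-adjoint operator $B$ is $\sup_{\|f\|=1}|\langle Bf,f\rangle|$.

*Upper bound.* In the disc $|x|<\rho$ define
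$$v(x)=\frac{u(x_1,x_2)-u(x_1,-x_2)}2,\qquad \eta(x)=\min\Big\{1,\ \frac1L\ln\frac\rho{|x|}\Big\}.$$
Since $[v]=[u]$, the function $w=\eta v$, extended by zero, is admissible in (4). The product rule gives
$$\|\nabla w\|^2=\int|v|^2|\nabla\eta|^2\,dx+\operatorname{Re}\langle\nabla v,\nabla(\eta^2v)\rangle .$$
By (3), $|v|^2=\frac14|J|^2+O(|x|^{1/2})$, so the first term is
$$\frac1{L^2}\int_{\varepsilon<|x|<\rho}\frac{|v|^2}{|x|^2}\,dx=\frac{\pi|J|^2}{2L}+O(L^{-2}).$$
In the second term we may replace $\nabla v$ by $\nabla u$, because $u-v$ is even in $x_2$ and $\eta^2v$ is odd. As $\eta^2v\in V^0(k)$, the term then equals $\operatorname{Re}\langle f,\eta^2v\rangle$. This is $O(L^{-2})$, since $v$ is bounded and $\ln^2(\rho/|x|)$ is square integrable on the disc.

*Lower bound.* Let $w$ be admissible. The semicircles $|x|=\varepsilon$ and $|x|=\rho$ cut $\Omega_+$ into a half-disc $G_1$, a half-annulus $G_2$ and a remaining domain $G_3$. Let $M$ be the mean of $w(\cdot,0+)$ over the window, and let $M_t$ be the mean of $w$ over the upper semicircle $|x|=t$. Then
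$$|M-M_\varepsilon|\le C\|\nabla w\|_{L^2(G_1)},\qquad
|M_\varepsilon-M_\rho|\le\sqrt{\frac L\pi}\,\|\nabla w\|_{L^2(G_2)},\qquad
|M_\rho|\le C\|\nabla w\|_{L^2(G_3)}.$$

- The first inequality is invariant under scaling and under adding a constant to $w$. So it follows from the trace and Poincaré inequalities on the unit half-disc.
- The second is Cauchy–Schwarz applied to $M_\rho-M_\varepsilon=\frac1\pi\int_{G_2}|x|^{-2}\,x\cdot\nabla w\,dx$, since $\int_{G_2}|x|^{-2}dx=\pi L$.
- The third follows from the trace and Poincaré inequalities on the fixed domain $G_3$, because $w$ vanishes on the outer wall.

The same three inequalities hold in $\Omega_-$. Add all six and apply Cauchy–Schwarz. The six regions are disjoint, so
$$\Big|\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}[w]\,dx_1\Big|^2\le\Big(\frac{2L}\pi+4C^2\Big)\|\nabla w\|^2 .$$
On the window, $[w]=[u]=J+O(\sqrt\varepsilon)$ by (3). Hence $\|\nabla w\|^2\ge\frac{\pi|J|^2}{2L}-O(L^{-2})$. ∎

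In particular $\|R_0-R_\varepsilon\|=O(\delta)$. The min–max principle for these compact operators gives $1/E_j^\varepsilon-1/E_j^0=O(\delta)$. So, for each fixed $j$,
$$E_j^\varepsilon(k)=E_j^0(k)+O(\delta).\tag{5}$$

## 3. Proof of the theorem

By evenness it suffices to consider $k\in[0,\pi]$. Write
$$\lambda_+=E^+_{n,0},\quad \lambda_-=E^-_{m,0},\qquad \psi_+=\psi^+_{n,0},\quad\psi_-=\psi^-_{m,0}.$$
The slopes of $\lambda_\pm$ at $k_0$ have opposite signs. By (1), this gives $n\neq m$ and
$$\lambda_\pm'(k_0)=\nu(\beta\pm1),\qquad \nu:=\frac{\pi(n-m)}{2h^2}\ne0,\qquad |\beta|<1.\tag{6}$$

### Step 1. The extrema lie within $O(\delta)$ of $k_0$

The eigenvalues in (1) with $p\ge1$ are at least $9/4>E_0$. The equation $E^+_{j,0}(k)=E_0$ means $k+2\pi j=\pm(k_0+2\pi n)$. As $k\in[0,\pi]$ and $k_0\in(0,\pi)$, it forces $k=k_0$ and $j=n$. The same argument applies to $E^-_{j,0}$. So $E_0$ is an eigenvalue of $H^0(k)$ only for $k=k_0$, and there it is double. Define $l$ and $r=l+1$ by $E_l^0(k_0)=E_r^0(k_0)=E_0$.

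Near $k_0$ we have $E_l^0=\min(\lambda_+,\lambda_-)$ and $E_r^0=\max(\lambda_+,\lambda_-)$, so (6) gives
$$E_l^0(k)\le E_0-c|k-k_0|,\qquad E_r^0(k)\ge E_0+c|k-k_0|.$$
With a smaller $c$ these bounds hold on all of $[0,\pi]$, because both functions are continuous and take the value $E_0$ only at $k_0$.

If $k$ maximises $E_l^\varepsilon$, then (5) gives
$$E_0-C\delta\le E_l^\varepsilon(k_0)\le E_l^\varepsilon(k)\le E_0-c|k-k_0|+C\delta.$$
Minimisers of $E_r^\varepsilon$ are treated in the same way. So all these points lie in an interval
$$I=[k_0-T\delta,\ k_0+T\delta]\subset(0,\pi)$$
with $T$ fixed.

From now on $k\in I$, and we write $E_j=E_j^\varepsilon(k)$ for $j\ge1$. Each of $\lambda_\pm$, $E_l$, $E_r$ equals $E_0+O(\delta)$. All other eigenvalues of $H^0(k)$ and $H^\varepsilon(k)$ are at distance at least $c$ from $E_0$. This follows from continuity and from (5) for the indices adjacent to $l,r$.

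### Step 2. The two eigenfunctions

Let $u_l,u_r$ be orthonormal eigenfunctions for $E_l,E_r$. For $j=l,r$ write
$$u_j=a_j\psi_++b_j\psi_-+u_j^\perp,\qquad u_j^\perp\perp\psi_\pm .$$
Since $R_\varepsilon u_j=E_j^{-1}u_j$, the Lemma gives
$$(R_0-E_j^{-1})u_j=\delta\langle u_j,g\rangle g+O(\delta^2)\quad\text{in }L^2(\Omega).\tag{7}$$
By Step 1, $R_0-E_j^{-1}$ has a uniformly bounded inverse on its invariant subspace $\{\psi_+,\psi_-\}^\perp$. Hence $\|u_j^\perp\|=O(\delta)$.

By (1) and the definition of $g$, we have $\langle\psi_+,g\rangle=1/\lambda_+$ and $\langle\psi_-,g\rangle=-\sqrt\zeta/\lambda_-$. Therefore $E_j\langle u_j,g\rangle=a_j-\sqrt\zeta\,b_j+O(\delta)$. Take the inner product of (7) with $\psi_\pm$ and multiply by $\lambda_\pm E_j$:
$$\begin{aligned}(E_j-\lambda_+)\,a_j&=\delta\,(a_j-\sqrt\zeta\,b_j)+O(\delta^2),\\
(E_j-\lambda_-)\,b_j&=\delta\,(\zeta b_j-\sqrt\zeta\,a_j)+O(\delta^2).\end{aligned}\tag{8}$$

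Define the real number $z_j$ by
$$E_j=\lambda_++\delta\,(1-\sqrt\zeta\,z_j).\tag{9}$$
By Step 1, $z_j=O(1)$. The first equation in (8) says that $b_j=z_ja_j+O(\delta)$. The orthonormality of $u_l,u_r$ now reads
$$|a_j|^2(1+z_j^2)=1+O(\delta),\qquad a_l\overline{a_r}\,(1+z_lz_r)=O(\delta).$$
Thus $|a_j|\ge c$ and $z_lz_r=-1+O(\delta)$. Moreover $z_l\ge z_r$, because $E_l\le E_r$. Consequently
$$z_l\ge c,\qquad z_r\le-c.\tag{10}$$
In particular $E_l<E_r$, so both eigenvalues are simple. Also $|b_j|\ge c$, so we may divide the second equation in (8) by $b_j$:
$$E_j=\lambda_-+\delta\,(\zeta-\sqrt\zeta/z_j)+O(\delta^2).\tag{11}$$

### Step 3. The group velocity vanishes at an edge

Let $D=-\frac{\mathrm i}{h}\partial_{x_1}$. It is symmetric on $V^0(k)$, by integration by parts in $x_1$. It satisfies $\|Du\|\le h^{-1}\|\nabla u\|$, so it is $H^\varepsilon(k)$-bounded. By (1), $D\psi_\pm=\lambda_\pm'(k)\psi_\pm$.

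Multiplication by $e^{\mathrm itx_1/(2h)}$ maps $V^\varepsilon(k)$ onto $V^\varepsilon(k+t)$. It shows that $H^\varepsilon(k+t)$ is unitarily equivalent to
$$H^\varepsilon(k)+tD+\frac{t^2}{4h^2}.\tag{12}$$
By (2), $E_l$ and $E_r$ are analytic near each $k\in I$, and $E_j'=\langle Du_j,u_j\rangle$.

Let $i,j\in\{l,r\}$. Since $\|Du_i\|\le h^{-1}\sqrt{E_i}\le C$, we have $\langle Du_i,u_j^\perp\rangle=O(\delta)$. Moving $D$ onto $\psi_\pm$ in the other two components of $u_j$ and using (6), we get
$$\begin{aligned}\langle Du_i,u_j\rangle&=\lambda_+'\,a_i\overline{a_j}+\lambda_-'\,b_i\overline{b_j}+O(\delta)\\
&=\nu\,a_i\overline{a_j}\,\big(1+\beta-(1-\beta)z_iz_j\big)+O(\delta).\end{aligned}\tag{13}$$

Now let $k_j\in I$ be any point where $E_j$ attains $\alpha_j$. There $E_j'=0$, so (13) gives $z_j^2=\frac{1+\beta}{1-\beta}+O(\delta)$. By (10), the sign of $z_j$ is $s_j$. With $q_j=s_j\sqrt{\zeta/(1-\beta^2)}$, this means
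$$\sqrt\zeta\,z_j=q_j(1+\beta)+O(\delta),\qquad \sqrt\zeta/z_j=q_j(1-\beta)+O(\delta).$$
Insert these values into (9) and (11), and expand $\lambda_\pm$ at $k_0$ using (6):
$$\begin{aligned}\alpha_j-E_0&=\nu(\beta+1)(k_j-k_0)+\delta\big(1-q_j(1+\beta)\big)+O(\delta^2),\\
\alpha_j-E_0&=\nu(\beta-1)(k_j-k_0)+\delta\big(\zeta-q_j(1-\beta)\big)+O(\delta^2).\end{aligned}$$
Subtracting these two linear equations gives
$$k_j-k_0=-\frac\delta{2\nu}\,(1-\zeta-2\beta q_j)+O(\delta^2)=\frac{\sigma_j}{\ln\varepsilon}+O(\delta^2).$$
Adding them with the weights $\frac{1-\beta}2$ and $\frac{1+\beta}2$ gives
$$\alpha_j-E_0=\frac\delta2\big(1+\zeta+\beta(\zeta-1)-2q_j(1-\beta^2)\big)+O(\delta^2)=-\frac{\tau_j}{4h|\ln\varepsilon|}+O(\delta^2).$$
In particular,
$$\min_kE^\varepsilon_{l+1}-\max_kE^\varepsilon_l=\alpha_r-\alpha_l=2\delta\sqrt{\zeta(1-\beta^2)}+O(\delta^2)>0.$$
So $(\alpha_l,\alpha_r)$ is a gap. This proves (a) and (b), and hence the whole of [1, Theorem 1.1].

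### Step 4. Uniqueness and non-degeneracy

Complete $u_l,u_r$ to an orthonormal eigenbasis of $H^\varepsilon(k)$. By (2) and (12), for $k\in I$ and $j=l,r$,
$$E_j''=\frac1{2h^2}+2\sum_{i\ne j}\frac{|\langle Du_j,u_i\rangle|^2}{E_j-E_i}.$$
The terms with $i\notin\{l,r\}$ have denominators bounded away from zero. By Bessel's inequality they contribute $O(\|Du_j\|^2)=O(1)$.

For the remaining term, (13) and $z_lz_r=-1+O(\delta)$ give
$$|\langle Du_l,u_r\rangle|=2|\nu a_la_r|+O(\delta)\ge c,$$
while $0<E_r-E_l\le C\delta$. Hence $E_l''\le-c/\delta$ and $E_r''\ge c/\delta$ throughout $I$. So $E_l$ is strictly concave and $E_r$ is strictly convex on $I$. By Step 1, $I$ contains every point of $[0,\pi]$ at which an edge is attained. This proves (c). ∎
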